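\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}

\title{On local rules for random walks with quadratic cover time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of David and Feige states that a random walk covers every connected $n$-vertex graph in expected time $O(n^2)$ if each edge has resistance equal to the smaller of its two end degrees. They showed that, up to constant factors, no other rule based on the end degrees makes the \emph{cyclic} cover time quadratic, and they left open whether the same holds for the cover time. We answer this in the negative, and we find all rules with quadratic cover time and the optimal constant. Let $r(a,b)$ be the resistance given to an edge with end degrees $a\le b$. We prove the following.
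\begin{itemize}
\item The cover time is $O(n^2)$ on all connected graphs if and only if, up to constant factors, $r(a,b)$ lies between $a$ and $b/\log(1+b/a)$.
\item In particular, the rule $r(a,b)=\sqrt{ab}$ of Ikeda, Kubo, and Yamashita has cover time $O(n^2)$, which removes the logarithm from their bound.
\item The rule $r(a,b)=\frac{ab}{a+b}$ has hitting time at most $(1+o(1))n^2$ and cover time at most $(\frac54+o(1))n^2$ on every connected graph. Moreover, no rule improves either constant.
\end{itemize}
\end{abstract}

\section{Introduction}

How long a random walk needs to explore a graph is a basic question in probability and in the theory of algorithms. The \emph{hitting time} $H(u,v)$ is the expected time for a walk started at $u$ to reach $v$, and $\thit$ is its maximum over all $u,v$. The \emph{cover time} $\tcov$ is the expected time to visit all vertices from the worst starting vertex. For simple random walk on a connected $n$-vertex graph, Aleliunas, Karp, Lipton, Lov\'asz, and Rackoff~\cite{AKLLR} proved that $\tcov=O(n^3)$, and Feige~\cite{F95} found the sharp bound $(\frac4{27}+o(1))n^3$. On regular graphs the cover time is $O(n^2)$, by a result of Kahn, Linial, Nisan, and Saks~\cite{KLNS}, and sharp bounds on hitting and commute times were recently given by Zhu~\cite{Z}.

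Ikeda, Kubo, and Yamashita~\cite{IKY} asked whether a walk that sees only nearby degrees can have quadratic cover time on every graph. A \emph{local rule} is a symmetric function $r$ from pairs of positive integers to positive reals. It gives each edge $uv$ the \emph{resistance} $r(d(u),d(v))$, where $d(u)$ is the degree of $u$. The walk leaves a vertex along an edge chosen with probability inversely proportional to its resistance. The path shows that no rule can beat the order $n^2$.

\begin{theorem}[Ikeda, Kubo, and Yamashita~\cite{IKY}]\label{thm:IKY}
Under the rule $r(a,b)=\sqrt{ab}$, every connected $n$-vertex graph satisfies $\thit=O(n^2)$ and $\tcov=O(n^2\log n)$.
\end{theorem}

Nonaka, Ono, Sadakane, and Yamashita~\cite{NOSY} obtained the same orders for the Metropolis walk and showed that the logarithm is needed there. Abdullah, Cooper, and Draief~\cite{ACD} proved that the \emph{minimum degree rule} $r(a,b)=\min\{a,b\}$ has $\thit\le6n^2$, and they conjectured that its cover time is quadratic. David and Feige confirmed this in a stronger form. The \emph{cyclic cover time} is the least value of $H(v_1,v_2)+\dots+H(v_n,v_1)$ over all orderings of the vertices, and it is at least $\tcov$. Two rules are \emph{roughly equivalent} if their ratio lies between two positive constants.

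\begin{theorem}[David and Feige~\cite{DF}]\label{thm:DF}
Under the minimum degree rule, every connected $n$-vertex graph has cyclic cover time at most $18n^2$. Every local rule with cyclic cover time $O(n^2)$ on all connected graphs is roughly equivalent to the minimum degree rule.
\end{theorem}

David and Feige left open whether the second assertion remains true for the cover time; see the remark after Proposition~4 in the arXiv version of~\cite{DF}. We settle this by determining all rules with quadratic cover time.

\begin{theorem}\label{thm:char}
A local rule $r$ satisfies $\tcov=O(n^2)$ on all connected $n$-vertex graphs if and only if there are constants $\alpha,\beta>0$ such that
\begin{equation}\label{eq:char}
\alpha a\le r(a,b)\le\frac{\beta b}{\log_2(1+b/a)}\qquad\text{for all }1\le a\le b.
\end{equation}
\end{theorem}

So the question has a negative answer, and the logarithm in Theorem~\ref{thm:IKY} can be removed.

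\begin{corollary}\label{cor:power}
For each $\theta\in[0,1)$, the rule given by $r(a,b)=a^{1-\theta}b^{\theta}$ for $a\le b$ has cover time $O(n^2)$ on all connected graphs. No two of these rules are roughly equivalent.
\end{corollary}

It remains to ask how fast the best rule is. The \emph{harmonic rule} is $r(a,b)=\frac{ab}{a+b}$, so that an edge $uv$ has conductance $\frac1{d(u)}+\frac1{d(v)}$. The same weights occur as contact rates in randomized gossip~\cite{BGPS}.

\begin{theorem}\label{thm:sharp}
Under the harmonic rule, every connected $n$-vertex graph satisfies
\[
\thit\le(1+o(1))n^2\qquad\text{and}\qquad\tcov\le\Big(\frac54+o(1)\Big)n^2 .
\]
Moreover, no local rule achieves a smaller constant in either bound.
\end{theorem}

Our approach loosely resembles an idea of Chen, Li, and Wang~\cite{CLW}. They bound the algebraic connectivity of a graph in terms of its diameter by cutting the graph into distance layers and weighing the mass of the layers against their resistance, at a suitably chosen scale. Like them, we use distance layers, in the proof of Proposition~\ref{prop:steiner}. We show with flows that resistance must be paid for by vertices near a shortest path. For Theorem~\ref{thm:char} we do this at many scales and apply a theorem of Ding, Lee, and Peres~\cite{DLP}. For Theorem~\ref{thm:sharp} we find the exact price, one vertex per unit of resistance, and apply an inequality of Feige~\cite{F97}. Section~\ref{sec:remarks} contains some remarks and questions.

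\section{Preliminaries}

Throughout, $G$ is a simple connected graph with vertex set $V$ and $n=|V|\ge3$. Constants in $O(\cdot)$ and rates in $o(\cdot)$ do not depend on $G$. For a vertex set or a path $X$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N[X]=X\cup N(X)$.

\subsection{Electrical networks and local times}

The \emph{conductance} of an edge is the reciprocal of its resistance. Let $w(x)$ be the total conductance of the edges at $x$, let $w(A)=\sum_{x\in A}w(x)$, and let $W=w(V)$. We write $R(u,v)$ for the effective resistance and $\kappa(u,v)=H(u,v)+H(v,u)$ for the commute time.

We let the walk $(X_t)$ wait an exponential time of mean $1$ before each step, which changes no expected hitting or cover time. Let $\tau(U)$ be the first time by which every vertex of $U$ has been visited. The \emph{local time} $\Lambda_t(x)$ is the time spent at $x$ up to time $t$, divided by $w(x)$. The following facts are standard; see~\cite{AF,LP}, and~\cite{CTW} for (iii).

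\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $R$ is a metric, and it is nondecreasing in the edge resistances. Moreover, $R(u,v)$ is the least energy of a unit flow from $u$ to $v$, and $\kappa(u,v)=WR(u,v)$.
\item Let $\varphi$ be the potential of the unit current from $u$ to $v$, with $\varphi(v)=0$. Then $0\le\varphi(x)\le\min\{R(u,v),R(x,v)\}$ for all $x$, and $H(v,u)=\sum_xw(x)(R(u,v)-\varphi(x))$.
\item There is a function $h:V\to\mathbb R$ with $H(u,v)-H(v,u)=h(v)-h(u)$ for all $u,v$.
\item For the walk started at $u$, the local time at $u$ before hitting $v$ is exponential with mean $R(u,v)$.
\item If $\sigma$ is a stopping time with finite mean and $X_\sigma=X_0$, then $\E\Lambda_\sigma(x)=\E\sigma/W$ for every $x$.
\end{enumerate}
\end{lemma}

\subsection{Shortest paths and common neighbors}

If $P$ is a shortest path, then each closed neighborhood meets $P$ within three consecutive positions. This gives the classical inequality
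\begin{equation}\label{eq:three}
\sum_{x\in P}d(x)\le3|N(P)|\le3n,
\end{equation}
which also underlies the hitting time bounds in~\cite{IKY,ACD}. A single vertex counts as a path, and the \emph{length} of a path in a network is the sum of its edge resistances.

\begin{lemma}\label{lem:overlap}
Suppose that every edge has resistance at most $n$. Let $Q,Q'$ be paths of length at most $s$ with $|N(Q)\cap N(Q')|\ge q>0$. Then $R(v,v')\le8s+8n/q$ for all $v\in Q$ and $v'\in Q'$.
\end{lemma}

\begin{proof}
Let $m=|N(Q)\cap N(Q')|$. For each $y\in N(Q)\cap N(Q')$, send $1/m$ units of flow from $v$ along $Q$ to a neighbor of $y$, then to $y$, then to a neighbor of $y$ on $Q'$, and then along $Q'$ to $v'$. The resulting unit flow is a sum of four parts, one for each stage.

The first and last parts have absolute value at most $1$ on each edge, so each has energy at most $s$. The second part uses $m$ distinct directed edges, each with value $1/m$, so its energy is at most $n/m$. The same holds for the third part. Since the square root of the energy is a norm, $\sqrt{R(v,v')}\le2\sqrt s+2\sqrt{n/q}$, and the bound follows.
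\end{proof}

\subsection{Two upper bounds on the cover time}

Ding, Lee, and Peres proved that $\tcov$ has the order of $W\gamma_2(V,\sqrt R)^2$, where $\gamma_2$ is Talagrand's functional~\cite{T}. We need only the upper bound, in the following form. Here $R(x,A)=\min_{y\in A}R(x,y)$.

\begin{theorem}[Ding, Lee, and Peres~\cite{DLP}]\label{thm:DLP}
There is an absolute constant $C_0$ such that, for every finite connected network and all nonempty sets $A_0,A_1,\ldots\subseteq V$ with $|A_0|=1$ and $|A_k|\le2^{2^k}$,
\[
\tcov\le C_0W\Big(\max_{x\in V}\sum_{k\ge0}2^{k/2}\sqrt{R(x,A_k)}\Big)^2 .
\]
\end{theorem}

The next inequality is due to Feige~\cite{F97} for spanning trees. We need it for subsets of a weighted graph, so we include a proof. For a loopless multigraph $F$ on a subset of $V$, whose edges need not be edges of $G$, put $R(F)=\sum_{xy\in E(F)}R(x,y)$ and $\kappa(F)=WR(F)$.

\begin{lemma}\label{lem:feige}
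If $F$ is connected with vertex set $U$, and $u\in U$, then
\[
\E_u\tau(U)\le\frac12\Big(\kappa(F)+\max_{v\in V}\big(H(u,v)-H(v,u)\big)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facts}(iii), it suffices to find a stopping time $\sigma\ge\tau(U)$ with finite mean such that
\[
\E_u\big[2\sigma+h(u)-h(X_\sigma)\big]\le\kappa(F).
\]
We use induction on $|U|$. If $|U|=1$, take $\sigma=0$.

Let $|U|\ge2$. A \emph{move} from $x\in U$ runs the walk until the first time $\xi$ at which it is in $U\setminus\{x\}$. Put $s(x)=\E_x[2\xi+h(x)-h(X_\xi)]$. For $z\in U\setminus\{x\}$ we have $H(x,z)=\E_x\xi+\E_xH(X_\xi,z)$. Substituting $2H(y,z)=\kappa(y,z)+h(z)-h(y)$ gives
\begin{equation}\label{eq:move}
\kappa(x,z)=s(x)+\E_x\kappa(X_\xi,z).
\end{equation}

Suppose that $s(u)\ge0$. Make one move, replace $u$ by $X_\xi$ in every edge of $F$, and delete loops. This gives a connected multigraph $F'$ on $U\setminus\{u\}$. As $u$ lies on at least one edge of $F$, \eqref{eq:move} yields $s(u)+\E_u\kappa(F')\le\kappa(F)$. Now apply the induction hypothesis to $F'$ and $X_\xi$.

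Suppose that $s(u)<0$. Make moves until the walk is at a vertex $x\in U$ with $s(x)\ge0$. Such a vertex exists, for example one that maximizes $h$ on $U$, and it is reached in finite expected time. Each move made so far has a negative conditional expected contribution to $2\sigma+h(u)-h(X_\sigma)$. We finish by applying the previous case to $F$ and $x$.
\end{proof}

\section{Local rules with $\tcov=O(n^2)$}

This section is devoted to the characterization.

\medskip\noindent
{\bf Theorem~\ref{thm:char}.} \emph{A local rule $r$ satisfies $\tcov=O(n^2)$ on all connected $n$-vertex graphs if and only if \eqref{eq:char} holds for some constants $\alpha,\beta>0$.}

\subsection{Two graphs that force the inequalities}

Multiplying a rule by a constant does not change the walk, so we may assume that $r(2,2)=1$.

\begin{proposition}\label{prop:nec}
Suppose that $r(2,2)=1$ and that $\tcov\le Cn^2$ on all connected graphs. If $1\le a\le b$ and $b\ge2$, then
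\[
\frac a{32C}\le r(a,b)\le\frac{48Cb}{\log_2(1+b/a)}.
\]
\end{proposition}

\begin{proof}
To attach a \emph{tail} to a vertex is to join it to one end of a new path on $b+2$ vertices. A tail contains $b$ consecutive bridges of resistance $1$.

Let $G_1$ be $K_{a,b}$ with a tail attached to a vertex in the part of size $b$. It has at most $4b$ vertices, and at least $a(b-1)\ge ab/2$ edges with end degrees $a$ and $b$. Hence $W\ge ab/r(a,b)$, and two vertices of the tail have commute time at least $ab^2/r(a,b)$. Every commute time is at most $2\tcov\le32Cb^2$, which gives the lower bound.

Let $k=\max\{1,\lfloor(b-1)/a\rfloor\}$, so that $k\le b-1$ and $ka\le b$. Form a tree $G_2$ by joining a vertex $o$ to vertices $y_1,\dots,y_k$, to a tail, and to $b-k-1$ leaves, and then joining each $y_j$ to $a-1$ new leaves. Then $d(o)=b$ and $d(y_j)=a$. This tree has at most $4b$ vertices, and $W\ge2b$.

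Start the walk at $o$, and let $\sigma$ be its first visit to $o$ after $\tau(V)$. Then $\E\sigma\le2\tcov\le32Cb^2$. Measured in local time at $o$, the steps from $o$ to $y_1,\dots,y_k$ form independent Poisson processes of rate $1/r(a,b)$. Each of them has an arrival before $\sigma$. Thus $\Lambda_\sigma(o)$ is at least the maximum of $k$ independent exponential variables of mean $r(a,b)$, and Lemma~\ref{lem:facts}(v) gives
\[
32Cb^2\ge W\,\E\Lambda_\sigma(o)\ge2b\,r(a,b)\ln(k+1).
\]
Since $k+1\ge\max\{2,b/a\}$, we have $(k+1)^2\ge1+b/a$. Hence $\ln(k+1)\ge\frac13\log_2(1+b/a)$, and the upper bound follows.
\end{proof}

\subsection{Nets for the largest admissible rule}

For real numbers $0<a\le b$, put
\[
\rho(a,b)=\rho(b,a)=\frac b{\log_2(1+b/a)}.
\]
This function is nondecreasing in each variable, and $\rho(a,b)\le\max\{a,b\}$. In this subsection the resistances are given by $\rho$. Call a path $Q$ \emph{$t$-massive} if it has length at most $3t$ and $|N(Q)|\ge t/3$.

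\begin{lemma}\label{lem:net}
If $n^{2/3}\le t\le n$, then there is a set $B$ of at most $6n/t$ vertices such that $R(v,B)\le312t$ for every vertex $v$ on a $t$-massive path.
\end{lemma}

\begin{proof}
Let $q=t^2/(36n)$. Take a maximal family of $t$-massive paths in which any two members $Q,Q'$ satisfy $|N(Q)\cap N(Q')|<q$. If the family contained $m=\lceil6n/t\rceil\le7n/t$ paths, then their neighborhoods would cover at least
\[
\frac{mt}3-\frac{m^2q}2\ge2n-\frac{49}{72}n>n
\]
vertices. So it has fewer than $6n/t$ members. Let $B$ contain one vertex from each. By maximality and Lemma~\ref{lem:overlap}, every vertex $v$ on a $t$-massive path satisfies $R(v,B)\le24t+288n^2/t^2\le312t$.
\end{proof}

\begin{proposition}\label{prop:chain}
There are sets $A_k$ as in Theorem~\ref{thm:DLP} such that $\sum_{k\ge0}2^{k/2}\sqrt{R(x,A_k)}=O(\sqrt n)$ for every vertex $x$.
\end{proposition}

\begin{proof}
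Fix a vertex $o$, and put $A_0=A_1=\{o\}$. Let $t_{-1}=n$, and let $t_k=n2^{-2^k}$ for $k\ge0$. Call $k\ge0$ \emph{active} if $t_k\ge n^{2/3}$. For active $k$, let $A_{k+2}$ consist of $o$ and the set from Lemma~\ref{lem:net} with $t=t_k$. Then $|A_{k+2}|\le6\cdot2^{2^k}+1\le2^{2^{k+2}}$. For the other $k\ge0$ we have $n<2^{3\cdot2^k}$, so we may take $A_{k+2}=V$.

Fix $x$ and a shortest path $x=x_0,x_1,\dots,x_\ell=o$ of $G$. Write $D_i=d(x_0)+\dots+d(x_i)$. The subpath $x_0\dots x_i$ has length at most $2D_i$. In particular $R(x,o)\le6n$ by~\eqref{eq:three}, so $A_0$ and $A_1$ contribute $O(\sqrt n)$.

For active $k$, let $i_k$ be the least $i$ such that $D_i\ge t_k$ or $i=\ell$. Let $\rho_k$ be the resistance of the edge $x_{i_k-1}x_{i_k}$, with $\rho_k=0$ if $i_k=0$.

\begin{claim}\label{cl:near}
For active $k$, we have $R(x,A_{k+2})\le314t_k+\rho_k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:near}]
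Write $i=i_k$. If $i\ge1$, then $D_{i-1}<t_k$, so in all cases $R(x,x_i)\le2t_k+\rho_k$. It suffices to show that $R(x_i,A_{k+2})\le312t_k$. This is clear if $i=\ell$, so assume that $D_i\ge t_k$. If $d(x_i)\ge t_k/2$, then the one-vertex path $x_i$ is $t_k$-massive. Otherwise $D_i<3t_k/2$, and $x_0\dots x_i$ is $t_k$-massive by~\eqref{eq:three}. In both cases Lemma~\ref{lem:net} applies.
\end{proof}

\begin{claim}\label{cl:jump}
We have $\sum_{k\text{ active}}2^{k/2}\sqrt{\rho_k}=O(\sqrt n)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:jump}]
The sequence $(i_k)$ is nonincreasing. Split the active indices into maximal intervals on which it is constant, and consider an interval $[p,q]$ with common value $i\ge1$. Then $d(x_{i-1})\le D_{i-1}<t_q$. Also $d(x_i)\le t_{p-1}$. This is trivial if $p=0$, and otherwise it holds because $i<i_{p-1}$. Since $\log_2(t_{p-1}/t_q)\ge\log_2(t_{q-1}/t_q)\ge2^{q-1}$, every $k\in[p,q]$ satisfies
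\[
\rho_k\le\rho(t_q,t_{p-1})\le2^{1-q}t_{p-1}.
\]
The interval therefore contributes at most $5\sqrt{t_{p-1}}$. Different intervals have different left ends, and $\sum_{p\ge0}\sqrt{t_{p-1}}=O(\sqrt n)$.
\end{proof}

Since $\sum_{k\ge0}2^{k/2}\sqrt{t_k}=O(\sqrt n)$, the two claims prove the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity follows from Proposition~\ref{prop:nec}, as the single value $r(1,1)$ can be absorbed into the constants. Conversely, suppose that \eqref{eq:char} holds. The lower bound in \eqref{eq:char} gives
\begin{equation}\label{eq:weight}
W\le\frac2\alpha\sum_{uv\in E(G)}\Big(\frac1{d(u)}+\frac1{d(v)}\Big)=\frac{2n}\alpha.
\end{equation}
By the upper bound in \eqref{eq:char} and Lemma~\ref{lem:facts}(i), the effective resistances for $r$ are at most $\beta$ times those for $\rho$. Theorem~\ref{thm:DLP} and Proposition~\ref{prop:chain} now give $\tcov=O(\beta n^2/\alpha)$.
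\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
With $x=b/a\ge1$, condition \eqref{eq:char} reads $\alpha\le x^\theta\le\beta x/\log_2(1+x)$. It holds for suitable $\alpha,\beta$ whenever $0\le\theta<1$. The ratio of two such rules is a nonzero power of $x$.
\end{proof}

\section{The harmonic rule and the bound $\tcov\le(\frac54+o(1))n^2$}

We now turn to the optimal constants.

\medskip\noindent
{\bf Theorem~\ref{thm:sharp}.} \emph{Under the harmonic rule, every connected $n$-vertex graph satisfies $\thit\le(1+o(1))n^2$ and $\tcov\le(\frac54+o(1))n^2$. Moreover, no local rule achieves a smaller constant in either bound.}
\medskip

Until the final proof, the resistances are given by the harmonic rule. Then
\[
r(a,b)\le\min\{a,b\},\qquad r(a,b)\le\frac{a+b}4,\qquad w(x)=1+\sum_{y\in N(x)}\frac1{d(y)},\qquad W=2n.
\]
We shall use the main lemma behind Theorem~\ref{thm:DF}.

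\begin{theorem}[David and Feige~\cite{DF}]\label{thm:tree}
Under the minimum degree rule, every connected $n$-vertex graph has a spanning tree $F$ with $R(F)\le9n$.
\end{theorem}

By monotonicity, the same holds under the harmonic rule.

\subsection{Resistance along a shortest path}

The following proposition is our sharp comparison between mass and resistance.

\begin{proposition}\label{prop:path}
If $P=x_0\dots x_\ell$ is a shortest path of $G$, then $R(x_0,x_\ell)\le|N[P]|-1$.
\end{proposition}

\begin{proof}
Write $d_i=d(x_i)$. For $0<i<\ell$, let $k_i$ be the number of vertices outside $P$ that are adjacent to all of $x_{i-1},x_i,x_{i+1}$, and put $k_0=k_\ell=0$. Every other vertex outside $P$ has at most two neighbors on $P$. Give the edge $x_ix_{i+1}$ the \emph{budget} $(d_i+d_{i+1})/4$, which is at least its resistance. The total budget is at most
\[
\frac12\sum_id_i\le\ell+\big(|N[P]|-\ell-1\big)+\frac12\sum_ik_i .
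\]
So it suffices to save $\frac12\sum_ik_i$.

Scan the indices with $k_i>0$ in nonincreasing order of $k_i$, and put $i$ into a set $I$ unless $i-1$ or $i+1$ is already there. For $i\in I$, let $m_i$ be the sum of those among $k_{i-1},k_i,k_{i+1}$ that are at most $k_i$. Then
\[
m_i\le3k_i,\qquad d_i\ge m_i+2,\qquad\sum_{i\in I}m_i\ge\sum_jk_j .
\]

Fix $i\in I$, and write $k=k_i$ and $s=d_{i-1}+d_{i+1}$. The two edges of $P$ at $x_i$ have total budget $B=s/4+d_i/2$. There are $k$ further two-edge paths from $x_{i-1}$ to $x_{i+1}$, each of length at most $s$. Let $\mu=\min\{1,\frac{2k}{k+4}\}$. Send $\mu/k$ units of flow through each of these paths, and $1-\mu$ through $x_i$. Since $(2-\mu)/4\ge\mu/k$, we obtain
\[
R(x_{i-1},x_{i+1})\le(1-\mu)^2B+\frac{\mu^2s}k\le B-(2\mu-\mu^2)\frac{d_i}2 .
\]
The factor $2\mu-\mu^2$ equals $\frac{16}{25},\frac89,\frac{48}{49}$ for $k=1,2,3$, and it equals $1$ for $k\ge4$. In every case it is at least $\frac{3k}{3k+2}\ge\frac{m_i}{m_i+2}$. Hence $R(x_{i-1},x_{i+1})\le B-m_i/2$.

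No two elements of $I$ are consecutive, so these savings occur on disjoint pairs of edges. The triangle inequality completes the proof.
\end{proof}

\subsection{Connecting a few vertices}

Let $s_1,\dots,s_K$ be vertices, with $K\ge2$. Put $T_1=\{s_1\}$. For $j=2,\dots,K$, let $P_j$ be a shortest path of $G$ from $T_{j-1}$ to $s_j$, and let $T_j=T_{j-1}\cup P_j$. We call $T=T_K$ a \emph{greedy tree} for $s_1,\dots,s_K$.

\begin{proposition}\label{prop:steiner}
There is a tree $F$, on a subset of $V$ that contains $s_1,\dots,s_K$, such that
\[
R(F)\le\big|N[V(T)\setminus\{s_1\}]\big|+O(K^4n^{9/10}).
\]
\end{proposition}

\begin{proof}
Let $Y$ consist of $s_1,\dots,s_K$ and the first three vertices of each $P_j$ (all its vertices, if it has fewer). Then $|Y|\le4K$. Let $L_i$ be the layer of vertices at distance $i$ from $Y$ in $G$, and put $m=\lceil n^{1/10}\rceil$. For some $t\in\{2,5,\dots,3m-1\}$, the set $L=L_{t-1}\cup L_t\cup L_{t+1}$ has at most $n/m$ vertices.

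Let $Z=V(T)\cap(L_0\cup\dots\cup L_t)$ and $Z'=Z\setminus\{s_1\}$. A ball of radius $t$ contains at most $2t+1$ vertices of a shortest path, so $|Z|\le24K^2m$.

A \emph{piece} is a maximal subpath of some $P_j$ that has at least one edge and lies in $\bigcup_{i\ge t}L_i$. A piece contains no vertex of $Y$. Both ends of $P_j$ lie in $Y$, so both ends of a piece lie in $L_t$. For each piece, add a \emph{link} between its ends. Every edge of $T$ lies in $T[Z]$ or in a piece, so the links and the edges of $T[Z]$ form a connected multigraph on $Z$.

\begin{claim}\label{cl:count}
We have $|N[Z']|+\sum_{Q}|N[Q]|\le|N[V(T)\setminus\{s_1\}]|+2n/m$, where $Q$ runs over the pieces.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
All the sets on the left lie in $N[V(T)\setminus\{s_1\}]$. A piece of $P_j$ is at distance at least $3$ from $T_{j-1}$, so pieces of different paths have disjoint closed neighborhoods. Suppose that $v\in N[Q]\cap N[Q']$ for distinct pieces $Q,Q'$ of the same path. Since $N[v]$ meets that path within three consecutive positions, $Q$ and $Q'$ are separated by a single vertex, $N[v]$ contains an end of each, and it meets no third piece. In particular $v\in L$. Finally, $N[Z']\cap N[Q]\subseteq L$ for every piece $Q$. Thus the left side counts each vertex of $L$ at most three times, and every other vertex at most once.
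\end{proof}

Call two vertices of $Z$ \emph{close} if they have at least $\sqrt n$ common neighbors in $G$. By Lemma~\ref{lem:overlap}, close vertices are at effective resistance at most $8\sqrt n$. A \emph{cluster} is a component of the closeness graph. Choose a spanning tree of close pairs in each cluster, at total cost at most $8\sqrt n|Z|$. Complete these trees to a tree $F$ on $Z$, using links and edges of $T[Z]$. This induces a tree on the clusters, which we root at the cluster of $s_1$.

By Proposition~\ref{prop:path}, the link of a piece $Q$ costs at most $|N[Q]|$. An edge of $T[Z]$ that joins a cluster to its parent costs at most the degree of its end in the child cluster. These ends lie in $Z'$ and in distinct clusters, so any two of them have fewer than $\sqrt n$ common neighbors. Their degrees therefore sum to at most $|N[Z']|+|Z|^2\sqrt n$. By Claim~\ref{cl:count},
\[
R(F)\le\big|N[V(T)\setminus\{s_1\}]\big|+\frac{2n}m+8\sqrt n|Z|+|Z|^2\sqrt n,
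\]
and the last three terms are $O(K^4n^{9/10})$.
\end{proof}

\subsection{Hitting times and their differences}

\begin{proposition}\label{prop:hit}
For all vertices $u,v$, we have
\[
H(u,v)\le n^2+O(n^{19/10})\qquad\text{and}\qquad H(u,v)-H(v,u)\le\frac{n^2}2+O(n^{19/10}).
\]
\end{proposition}

\begin{proof}
Let $u\ne v$, and write $R=R(u,v)$. By Proposition~\ref{prop:path}, $R<n$. Let $\varphi$ be as in Lemma~\ref{lem:facts}(ii), and put $A(t)=\{x:\varphi(x)\le t\}$. For $0\le t<R$, the edges between $A(t)$ and its complement all carry current into $A(t)$, with total $1$. Every conductance is at least $1/n$. Hence, for every $t\ge0$,
\begin{equation}\label{eq:long}
\text{at most $\sqrt n$ edges join $A(t)$ to $V\setminus A(t+\sqrt n)$.}
\end{equation}

Fix $0\le t<R$, and let $z$ be a vertex outside $A(t)$ that is nearest to $v$ in $G$. A shortest path from $z$ to $v$ is a greedy tree for $z,v$, and all its vertices except $z$ lie in $A(t)$. By Proposition~\ref{prop:steiner} and~\eqref{eq:long},
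\[
t<\varphi(z)\le R(z,v)\le|N[A(t)]|+O(n^{9/10})\le|A(t+\sqrt n)|+O(n^{9/10}).
\]
Let $A'=A(t+2\sqrt n)$. By~\eqref{eq:long} again, all but at most $\sqrt n$ vertices of $A(t+\sqrt n)$ have all their neighbors in $A'$. Therefore
\[
w(A')=|A'|+\sum_{y\in V}\frac{|N(y)\cap A'|}{d(y)}\ge2|A(t+\sqrt n)|-\sqrt n\ge2t-O(n^{9/10}).
\]
It follows that $w(A(t))\ge2t-O(n^{9/10})$ for all $0\le t<R$, the case $t<2\sqrt n$ being trivial. Now Lemma~\ref{lem:facts}(ii) gives
\[
H(v,u)=\int_0^Rw(A(t))\,dt\ge R^2-O(n^{19/10}).
\]
Since $H(u,v)+H(v,u)=2nR$, the two assertions follow from $2nR-R^2\le n^2$ and $2nR-2R^2\le n^2/2$.
\end{proof}

\subsection{From a few vertices to all vertices}

We next show that the cover time is nearly determined by a bounded set of vertices. The proof is a sprinkling argument, as in the theory of random graphs. We add a few independent loops to the walk, and they reach the vertices that it has missed.

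\begin{proposition}\label{prop:sprinkle}
For every $\varepsilon>0$ there is a $K$ such that every connected graph has a set $S$ of at most $K$ vertices with $\E_u\tau(V)\le\E_u\tau(S)+\varepsilon n^2$ for all $u$.
\end{proposition}

\begin{proof}
A depth-first search of the tree in Theorem~\ref{thm:tree} gives a cyclic ordering $v_1,\dots,v_n$ with $\sum_iR(v_i,v_{i+1})\le18n$. By Lemma~\ref{lem:facts}(i) and (iii), the sum $\sum_iH(v_i,v_{i+1})$ is at most $18n^2$, so $\tcov\le18n^2$. Put $\ell_i=1+R(v_i,v_{i+1})$, so that $n\le\sum_i\ell_i\le19n$.

Let $\eta,\delta\in(0,\frac12)$ be constants to be chosen, and let $M=\delta n$. Divide the vertices into at most $20/\delta$ \emph{blocks}, placing $v_i$ according to the value of $\lfloor(\ell_1+\dots+\ell_{i-1})/M\rfloor$. Let $a_B$ be the first vertex of the block $B$, let $a(i)$ be the first vertex of the block containing $v_i$, and let $S$ be the set of all $a_B$.

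A \emph{tour} of $B$ runs the walk from $a_B$ until it has visited the vertices of $B$ in order and then in reverse order, ending at $a_B$. The effective resistances between consecutive vertices of $B$ sum to less than $M$, so a tour has expected duration at most $2nM$.

A \emph{loop} at a vertex $a$ runs the walk from $a$ until the local time at $a$ exceeds $3M$. It ends at $a$, and by Lemma~\ref{lem:facts}(v) it has expected duration $6nM$.

\begin{claim}\label{cl:loop}
A loop at $a$ visits all of $B$ with probability at least $\dfrac{M}{2(M+R(a,a_B))}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:loop}]
By Lemma~\ref{lem:facts}(iv) and the inequality $1-e^{-x}\ge\frac x{1+x}$, the walk hits $a_B$ within local time $M$ at $a$ with probability at least $M/(M+R(a,a_B))$. By Lemma~\ref{lem:facts}(v), the tour of $B$ that starts at this moment adds expected local time at most $M$ at $a$. So it adds at most $2M$ with probability at least $\frac12$.
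\end{proof}

Let $Y$ be a walk started at $u$, and let $\zeta$ be $\eta n^2$ plus the time by which $Y$ has visited all of $S$. For each $i$, take a Poisson number of loops at $a(i)$, with mean $\eta\ell_i/M$. All these objects are independent. Insert the loops at each $a\in S$ into $Y$ at its first visit to $a$. Each loop ends at a stopping time at which it is back at its starting vertex. So, by the strong Markov property, the resulting process $X$ is again the walk started at $u$.

Let $\sigma$ be the time in $X$ that corresponds to the time $\zeta$ in $Y$. It is a randomized stopping time, all loops are finished by time $\sigma$, and
\begin{equation}\label{eq:cost}
\E\sigma\le\E_u\tau(S)+\eta n^2+6nM\cdot\frac{19\eta n}M=\E_u\tau(S)+115\eta n^2 .
\end{equation}

Fix a block $B$. The walk $Y$ hits $a_B$ no later than time $\zeta-\eta n^2$. Apply Markov's inequality to the tour of $B$ that starts at the first such visit. It shows that $Y$ fails to cover $B$ by time $\zeta$ with probability at most $2nM/(\eta n^2)=2\delta/\eta$.

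Now let $a_B=v_j$. For $j\le i<j+n$, with indices modulo $n$, put $D_i=\ell_j+\dots+\ell_{i-1}$. Then $R(a(i),a_B)\le M+D_i$. By Claim~\ref{cl:loop}, the number of loops that cover $B$ is Poisson with mean at least
\[
\frac\eta2\sum_{i=j}^{j+n-1}\frac{\ell_i}{2M+D_i}\ge\frac\eta2\int_0^n\frac{dx}{2M+x}\ge\frac\eta2\ln\frac1{2\delta}.
\]
So, with probability at most $(2\delta)^{\eta/2}$, no loop covers $B$.

The loops are independent of $Y$. Summing over the blocks, $X$ has not covered $V$ by time $\sigma$ with probability at most
\[
\frac{20}\delta\cdot\frac{2\delta}\eta\cdot(2\delta)^{\eta/2}=\frac{40}\eta(2\delta)^{\eta/2}.
\]
In that event the expected remaining time is at most $18n^2$. Together with~\eqref{eq:cost}, this gives
\[
\E_u\tau(V)\le\E_u\tau(S)+\Big(115\eta+\frac{720}\eta(2\delta)^{\eta/2}\Big)n^2 .
\]
Choose $\eta$ and then $\delta$ so that the bracket is at most $\varepsilon$, and put $K=\lceil20/\delta\rceil$.
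\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The bound on $\thit$ is part of Proposition~\ref{prop:hit}. Fix $\varepsilon>0$ and a starting vertex $u$, and take $K$ and $S$ from Proposition~\ref{prop:sprinkle}. Proposition~\ref{prop:steiner} gives a tree $F$ containing $S\cup\{u\}$ with $\kappa(F)\le2n^2+O(K^4n^{19/10})$. By Lemma~\ref{lem:feige} and Proposition~\ref{prop:hit},
\[
\E_u\tau(V)\le\frac12\Big(2n^2+\frac{n^2}2\Big)+\varepsilon n^2+O(K^4n^{19/10}).
\]
Since $K$ depends only on $\varepsilon$, and $\varepsilon$ is arbitrary, $\tcov\le(\frac54+o(1))n^2$.

\medskip
For sharpness, let $r$ be any local rule, scaled so that $r(2,2)=1$. Consider the path $x_1\dots x_n$, and put $m=n-3$. The $m$ edges between $x_2$ and $x_{n-1}$ have resistance $1$. By symmetry,
\[
H(x_2,x_{n-1})=H(x_{n-1},x_2)=\frac{Wm}2\ge m^2 .
\]
From a middle vertex, the walk is a simple random walk until it hits $\{x_2,x_{n-1}\}$, which takes expected time $\lfloor m^2/4\rfloor$. It must then reach the other of these two vertices. Hence $\thit\ge m^2$ and $\tcov\ge m^2+\lfloor m^2/4\rfloor$.
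\end{proof}

\section{Remarks and questions}\label{sec:remarks}

We close by comparing the three notions of a fast rule, and by stating two problems.

\begin{remark}
A local rule has $\thit=O(n^2)$ on all connected graphs if and only if $\alpha a\le r(a,b)\le\beta b$ for some $\alpha,\beta>0$ and all $a\le b$.
\end{remark}

Indeed, these inequalities give $W\le2n/\alpha$ by~\eqref{eq:weight} and $R(u,v)\le6\beta n$ by~\eqref{eq:three}. For the converse, the argument for $G_1$ in Proposition~\ref{prop:nec} uses only a commute time, and in $G_2$ we have $\kappa(o,y_1)\ge2b\,r(a,b)$. Thus quadratic cyclic cover time, cover time, and hitting time all require $r(a,b)=\Omega(a)$. They allow $r(a,b)$ to be as large as $a$, $b/\log(1+b/a)$, and $b$, respectively, up to constant factors.

The harmonic rule is within a factor of $2$ of the minimum degree rule, but this factor matters in Theorem~\ref{thm:sharp}.

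\begin{remark}
The minimum degree rule attains neither constant of Theorem~\ref{thm:sharp}.
\end{remark}

To see this, attach about $n/3$ leaves to one end of a path on about $2n/3$ vertices. Under the minimum degree rule, the leaf edges contribute about $2n/3$ to $W$, and the path has resistance about $4n/3$. The hitting time from the center of the star to the far end is therefore $(\frac89+\frac49+o(1))n^2=(\frac43+o(1))n^2$.

\begin{question}
Which local rules satisfy $\tcov\le(\frac54+o(1))n^2$ on all connected graphs?
\end{question}

Proposition~\ref{prop:path} shows that, under the harmonic rule, every commute time is at most $2n(n-1)$, with equality up to $O(n)$ on the path. Our error term for the cover time is much weaker.

\begin{question}
Does the harmonic rule satisfy $\tcov\le\frac54n^2+O(n)$ on all connected graphs?
\end{question}

\section*{Declaration of AI usage}
This manuscript was written by an AI system. The proofs have not been refereed or checked by computer.

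\end{document}
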